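\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Semi-linear metric spaces embed in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every metric space with a semi-linear distance function admits a bi-Lipschitz embedding into a Hilbert space. More precisely, it embeds into a finite product of metric stars, and into a Euclidean space if it is doubling. We also solve the topological embedding problem over an arbitrary ordered vector space, where Robson's theorem is known to fail: a definable space is affine if and only if it is regular and its distances can be measured with a bounded number of changes of chart.
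\end{abstract}

\maketitle

\section{Introduction}

Our subject is the problem of embedding a space described by finitely many linear inequalities into a linear space. The problem has a metric form and a topological form.

The metric form belongs to the bi-Lipschitz embedding problem \cite{semmes,lp}, and it has so far been treated one distance at a time. Almgren \cite{almgren} embedded the space of unordered $n$-tuples of points of $\RR^k$ into a Euclidean space. For persistence diagrams with at most $n$ points, Carri\`ere and Bauer \cite{cb} ruled out finite-dimensional targets, Mitra and Virk \cite{mv} found a coarse embedding into Hilbert space, and Bate and Garcia Pulido \cite{bg} found a bi-Lipschitz one. Coarse embeddings are also known for metric spaces with at most $n$ points under the Gromov--Hausdorff distance \cite{zava}, and for certain spaces of multiparameter modules \cite{mmv}. The distances on tuples, diagrams and finite metric spaces are all piecewise linear, up to bi-Lipschitz equivalence. There is no common explanation at the level of o-minimality: Walsberg \cite{walsberg} described the topology of definable metric spaces, but the Heisenberg group is semialgebraic and does not embed in Hilbert space \cite{ck}.

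The topological form asks whether a space glued from definable charts is \emph{affine}, that is, definably homeomorphic to a definable set. Robson \cite{robson} proved that every regular semialgebraic space is affine, and the same holds in any o-minimal expansion of a field \cite[Chapter 10, (1.8)]{vdd}. Over an ordered vector space this is false, even for definably compact groups, by an example of Eleftheriou \cite{el-not}. Semi-linear tori were studied further in \cite{el-tori}, and one-dimensional spaces in \cite{pr}, but we know of no criterion for general spaces. We formulate the two questions as follows.\\

\noindent\textbf{Problem.}
\begin{enumerate}
\item \emph{Does every semi-linear metric space admit a bi-Lipschitz embedding into a Hilbert space?}
\item \emph{Which definable spaces over an ordered vector space are affine?}
\end{enumerate}
\smallskip

We answer both. For the first, a subset of $\RR^n$ is \emph{semi-linear} if it is a finite Boolean combination of affine half-spaces. We allow distinct points of a metric space to be at distance zero. We also allow points to carry labels from an arbitrary set, so our spaces need not be definable in any o-minimal structure.\\

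\noindent\textbf{Definition.} (Semi-linear metric spaces) Let $I$ be a set. A metric space $(X,d)$ with $X\sub I\times\RR^n$ is \emph{semi-linear} if the sets
$$G_{ab}=\{(x,y,r): (a,x),(b,y)\in X,\ d((a,x),(b,y))\le r\},\qquad a,b\in I,$$
are semi-linear, and only finitely many distinct sets occur among them.\\

\noindent No continuity of $d$ is assumed. The space need not be separable, doubling or geodesic.

For a set $J$, the \emph{star} $S(J)$ consists of copies of $[0,\infty)$, one for each $j\in J$, glued at $0$ and given the path metric. Products carry the maximum metric. A finite product of stars is semi-linear, with the tuples of rays as labels. Our main result says that, up to bi-Lipschitz equivalence, its subsets account for all examples.\\

\noindent\textbf{Proposition 1.} \emph{Every semi-linear metric space admits a bi-Lipschitz embedding into a finite product of stars.}\\

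\noindent This answers the first question.\\

\noindent\textbf{Theorem A.} \emph{Let $X$ be a semi-linear metric space. Then $X$ admits a bi-Lipschitz embedding}
\begin{enumerate}
\item \emph{into a Hilbert space;}
\item \emph{into every infinite-dimensional Banach space, if $X$ is separable;}
\item \emph{into some Euclidean space, if and only if $X$ is doubling.}
\end{enumerate}

\begin{proof}
By Proposition 1, we may assume that $X$ lies in a product of $N$ stars. Assign a different basis vector to each ray of each factor. A point of $X$ becomes a vector with at most $N$ non-zero coordinates, and the distance is comparable to the maximum norm of the difference. On vectors with at most $2N$ non-zero coordinates, the maximum norm is comparable to the $\ell^2$-norm. This gives (1). If $X$ is separable, only countably many rays are used, and we may take the basis vectors from a normalized basic sequence in the given Banach space. This gives (2). Part (3) is Lemma \ref{doubling}.
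\end{proof}

\noindent Part (3) fails for general subsets of Hilbert space, by the recent negative solution \cite{openai} of the problem of Lang and Plaut \cite{lp}. Part (1) applies, for instance, to probability measures with at most $n$ atoms and arbitrary weights, under the $\infty$-Wasserstein or the L\'evy--Prokhorov distance (Example \ref{examples}). It is sharp among reducts of the real field (Remark \ref{sharp}). Our argument is general, and we do not estimate the distortion.

For the second question, let $R\ne0$ be an ordered vector space over an ordered division ring $\Lambda$. `Definable' means definable with parameters in $\langle R,<,+,0,\{x\mapsto\lam x\}_{\lam\in\Lambda}\rangle$. Following \cite[Chapter 10]{vdd}, a \emph{definable space} $X$ is a finite union of open charts $U_i$, each identified with a definable subset of some $R^{n_i}$, with definable overlaps and continuous definable transition maps. It is \emph{regular} if every point has a basis of closed neighbourhoods. Each $R^{n_i}$ carries the $R$-valued maximum norm.\\

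\noindent\textbf{Definition.} (Chain distances) For $x,y\in U_i$, let $\delta_i(x,y)$ be the infimum of the diameters of the definably connected subsets of $U_i$ containing $x$ and $y$. For $x,y\in X$ and $k\ge1$, let
$$\rho_k(x,y)=\inf\sum_{l=1}^k\delta_{i_l}(x_{l-1},x_l),$$
where $x_0=x$, $x_k=y$ and $x_{l-1},x_l\in U_{i_l}$. The infimum of the empty set is $\infty$.\\

\noindent The functions $\rho_1\ge\rho_2\ge\cdots$ are definable. We show that, if they stabilize up to a scalar, they come from an embedding.\\

\noindent\textbf{Proposition 2.} \emph{Let $X$ be a definable space. Suppose that $\rho_N$ is finite and $\rho_N\le\lam\rho_{N+1}$, for some $N\ge1$ and $1\le\lam\in\Lambda$. Then there are a definable map $F:X\to R^m$ and $0<\mu\in\Lambda$ such that, for all $x,y\in X$,}
$$\mu^{-1}\rho_N(x,y)\le\|F(x)-F(y)\|\le\mu\rho_N(x,y).$$

\noindent This yields the counterpart of Robson's theorem.\\

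\noindent\textbf{Theorem B.} \emph{A definable space $X$ is affine if and only if it is regular and $\rho_N\le\lam\rho_{N+1}$ for some $N\ge1$ and $1\le\lam\in\Lambda$.}

\begin{proof}
Necessity is Lemma \ref{necessary}. Conversely, the inequality implies that $\rho_N(x,y)<\infty$ is an equivalence relation. By Lemma \ref{chains}(2), it has finitely many classes and they are open. A finite disjoint union of affine spaces is affine, so we may assume that $\rho_N$ is finite. By Lemma \ref{topology}, the map of Proposition 2 is then a homeomorphism onto its image.
\end{proof}

For groups the criterion becomes explicit. Let $B=\prod_{i=1}^n(-a_i,a_i)\sub R^n$, with all $a_i>0$, and let $U=\bigcup_{k\ge1}kB$. Call a subgroup $L\le U$ a \emph{lattice} if every $L\cap kB$ is finite and $U=L+kB$ for some $k$. Then $U/L$ is a definable space. By Eleftheriou and Starchenko \cite{es}, the definably compact, definably connected groups are quotients of this kind, up to a linear change of coordinates. Put
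$$V_i=\{v\in U:\|v\|\le\lam a_i\text{ for some }\lam\in\Lambda\}.$$

\noindent\textbf{Corollary.} \emph{The group $U/L$ is affine if and only if for every $i$ there is $k$ with $V_i\sub(L\cap V_i)+kB$.}\\

\noindent For example, let $n=2$, suppose that $\lam a_2<a_1$ for all $\lam\in\Lambda$, and let $L=\ZZ(a_1,0)+\ZZ(c,a_2)$ with $0\le c<a_1$. Then $U/L$ is affine exactly when $|pa_1+qc|\le\lam a_2$ for some $\lam\in\Lambda$ and some integers $p$ and $q\ne0$. The example of \cite{el-not} is a twisted torus of this type.\\

\noindent\emph{The main idea of the proof of Proposition 1.} After coning, the distance is homogeneous. We classify the affine rays of $X$ up to bounded distance, and find a simplicial fan on whose cones the classification is linear (Lemma \ref{rays}). Order the barycentric coordinates of a point as $t_1\ge t_2\ge\cdots$. At a scale between $t_{j+1}$ and $t_j$, the point lies close to a $j$-dimensional cone and far from its boundary. We slide pairs of such points to infinity along these cones. This shows that, at such scales, $X$ looks like a disjoint union of subsets of a normed space (Lemma \ref{local}). Each of the finitely many ranges of scales is then handled by one Lipschitz map into a product of stars.\\

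\noindent\emph{Structure of the paper.} Section \ref{sec-prelim} collects the elementary tools. Section \ref{sec-rays} contains the analysis of rays. Propositions 1 and 2 are proved in Section \ref{sec-proofs}. The Appendix treats doubling spaces and proves the Corollary.

\section{Preliminaries}\label{sec-prelim}

All norms $\|\cdot\|$ are maximum norms, and $|p-q|$ denotes distance in a product of stars. We write $cl(A)$ for closure and $t_+$ for $\max\{t,0\}$. The notation $A\lesssim B$ means $A\le CB$, where the positive scalar $C$ depends only on the data fixed at that point. A finite set of affine forms partitions its domain into \emph{faces}, the non-empty sets on which every form has constant sign.

Semi-linear sets are closed under projection, and semi-linear functions are piecewise affine. The same holds for definable sets and functions over $R$ \cite[Chapter 1, \S7]{vdd}. We also need definable choice.

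\begin{fact}[{\cite[Chapter 6, (1.1)--(1.2)]{vdd}}]\label{choice}
One can select a point from every non-empty semi-linear set, depending only on the set, so that in each semi-linear family the selected point is a semi-linear function of the parameter.
\end{fact}

\subsection{Semi-linear distances}

A metric on $X\sub I\times\RR^n$ is semi-linear as soon as membership in $G_{ab}$ is determined by $a$, $b$ and the signs of a fixed finite set of affine forms. Indeed, there are only finitely many unions of faces.

\begin{example}\label{examples}
Fix $n$ and $k$. The following spaces are semi-linear, so Theorem A applies to them.
\begin{enumerate}
\item Probability measures on $(\RR^k,\|\cdot\|)$ with at most $n$ atoms and no other mass, under the $\infty$-Wasserstein distance. The label is the list of weights. Given the labels, the existence of a coupling of cost at most $r$ depends only on which pairs of atoms are within distance $r$.
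\item The same measures under the L\'evy--Prokhorov distance. Here we count the weights among the coordinates. The defining inequalities need only be tested on sets of atoms, so they are semi-linear.
\item Persistence diagrams with at most $n$ distinct points and arbitrary finite multiplicities, under the bottleneck distance. The label is the list of multiplicities.
\item Any set of non-empty metric spaces, of any cardinalities, in each of which at most $n$ non-zero distances $x_1,\dots,x_n$ occur, under the Gromov--Hausdorff distance. The label records which pairs are at distance $x_i$. With $x_0=y_0=0$, the existence of a correspondence of distortion at most $2r$ depends only on the labels and on which of the inequalities $|x_i-y_j|\le2r$ hold.
\end{enumerate}
\end{example}

\begin{remark}\label{sharp}
If a semialgebraic set is not semi-linear, then together with the ordered vector space structure of $\RR$ it defines multiplication on a bounded interval \cite{mpp}. It therefore defines the Kor\'anyi metric on an open box in the Heisenberg group, which has no bi-Lipschitz embedding into Hilbert space \cite{ck}. Thus, among the structures between the ordered vector space and the real field, only the former has all its definable metric spaces embeddable.
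\end{remark}

The next lemma is a variant of Hoffman's error bound \cite{hoffman}.

\begin{lemma}\label{snap}
Let $\mathcal F$ be a finite set of linear forms on $\RR^m$. There is $K$ such that, for all $z\in\RR^m$ and $r\ge0$, some $w$ in the closure of the face of $z$ satisfies:
\begin{enumerate}
\item $\|z-w\|\le Kr$;
\item $\ell(w)=0$ for every $\ell\in\mathcal F$ with $|\ell(z)|\le r$.
\end{enumerate}
Moreover, $z+Tw$ lies in the face of $z$ for all $T\ge0$.
\end{lemma}

\begin{proof}
Fix a finite set of generators for the closure of each face. Write $z=\sum c_iu_i$, with $c_i\ge0$, using the generators for its face. No $\ell\in\mathcal F$ takes opposite signs on these generators, so $|\ell(z)|=\sum c_i|\ell(u_i)|$. Let $w$ be the sum of those terms $c_iu_i$ that are killed by every $\ell\in\mathcal F$ with $|\ell(z)|\le r$. For any other term, $c_i\le r/|\ell(u_i)|$ for some $\ell\in\mathcal F$ with $\ell(u_i)\ne0$. This gives (1). The other assertions follow from the choice of $w$.
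\end{proof}

\subsection{Stars}

A star is a complete metric tree, hence an injective metric space, and so is a finite product of stars. This means the following.

\begin{fact}[{\cite{ap}, \cite[Section 2]{lang}}]\label{injective}
An $L$-Lipschitz map from a subset of a metric space into a finite product of stars extends to an $L$-Lipschitz map on the whole space.
\end{fact}

\begin{lemma}\label{smooth}
Let $X$ be a metric space, $t:X\to[0,\infty)$ any function, and $\Phi$ a map from $X$ into a finite product of stars such that
$$|\Phi(p)-\Phi(q)|\le L\big(d(p,q)+t(p)+t(q)\big).$$
Then there is an $L$-Lipschitz map $\Psi$, with the same target, such that $|\Psi(p)-\Phi(p)|\le Lt(p)$ for all $p$.
\end{lemma}

\begin{proof}
Attach to each $p\in X$ a new segment of length $t(p)$, with free end $p'$. The map $p'\mapsto\Phi(p)$ is $L$-Lipschitz on the free ends. Extend it by Fact \ref{injective}, and restrict to $X$.
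\end{proof}

Our model space is a union of half-spaces with all their boundaries collapsed to one point. For a set $J$, let $H=J\times\RR^k\times[0,\infty)$. We call the first coordinate of $p\in H$ its \emph{sheet}, and the last coordinate its \emph{height} $s(p)$. Set
$$\delta(p,q)=\begin{cases}
\min\{s(p)+s(q),\ \|p-q\|\},&\text{if $p$ and $q$ lie in the same sheet},\\
s(p)+s(q),&\text{otherwise},
\end{cases}$$
where the norm is taken in $\RR^{k+1}$. This is a metric, and $s$ is $1$-Lipschitz. The following lemma is a version of the Whitney cube construction of \cite{bg}.

\begin{lemma}\label{model}
$(H,\delta)$ admits a bi-Lipschitz embedding into a finite product of stars.
\end{lemma}

\begin{proof}
Call $c\in H$ a \emph{centre} if, for some $i\in\ZZ$, we have $2^i\le s(c)<2^{i+1}$ and the real coordinates of $c$ lie in $\frac{2^i}{100}\ZZ$. Rounding down shows that every $p$ of positive height is within $s(p)/100$ of a centre in its own sheet. For a centre $c$, put
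$$\varphi_c(p)=\big(s(c)/2-\delta(p,c)\big)_+.$$
This function is $1$-Lipschitz. It equals $(s(c)/2-\|p-c\|)_+$ on the sheet of $c$ and vanishes on the other sheets. So it is positive exactly on an open cube $Q_c$.

If $Q_c$ meets $Q_{c'}$, then $s(c)/3<s(c')<3s(c)$ and $\|c-c'\|<2s(c)$. Hence each cube meets a bounded number of others, and we can colour the centres with finitely many colours so that cubes of the same colour are disjoint. Each colour gives a $2$-Lipschitz map into a star: send $p\in Q_c$ to the point at height $\varphi_c(p)$ on the ray $c$, and send all other points to $0$.

It remains to find, for given $p$ and $q$, a centre with $|\varphi_c(p)-\varphi_c(q)|\ge\delta(p,q)/20$. We may assume that $s=s(p)\ge s(q)$ and $s>0$, so $\delta(p,q)\le2s$. If the sheets differ, take $c$ within $s/100$ of $p$. Then $\varphi_c(p)\ge s/10$ and $\varphi_c(q)=0$.

If the sheets agree, let $u$ be a signed coordinate vector with $\langle q-p,u\rangle=\|q-p\|$. Take a centre $c$ within $0.012s$ of $p-\frac s5u$. Then
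$$\|p-c\|=\langle p-c,u\rangle\le0.212s,\qquad s(c)\ge0.788s,$$
so $\varphi_c(p)\ge s/10$. Also $\|q-c\|\ge\langle q-c,u\rangle=\|p-c\|+\|q-p\|$. Therefore
$$\varphi_c(p)-\varphi_c(q)\ge\min\{s/10,\|q-p\|\}\ge\delta(p,q)/20.\qedhere$$
\end{proof}

\subsection{Chains in definable spaces}

In this subsection $X$ is a definable space over $R$, and scalars lie in $\Lambda$. A \emph{polyhedron} is a non-empty set given by finitely many linear equations and strict linear inequalities. Every definable set is a finite disjoint union of polyhedra. Eliminating one variable at a time shows that a polyhedron is a cell, so it is definably connected.

We have $\delta_i(x,y)<r$ exactly when $x$ and $y$ lie in one definably connected component of $U_i\cap Q$, for some open cube $Q$ of side less than $r$. By cell decomposition in families this is a definable condition. Hence the infima defining $\delta_i$ and $\rho_k$ exist, and these functions are definable.

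\begin{lemma}\label{chains}
\begin{enumerate}
\item If $\varphi:X\to R$ is continuous and definable, then $|\varphi(x)-\varphi(y)|\lesssim\rho_k(x,y)$, with a scalar independent of $k$.
\item If $P\sub U_i$ is a polyhedron, $y\in P$ and $x\in U_i\cap cl(P)$, then $\rho_1(x,y)\le\|x-y\|$. In particular, for any $x\in U_i$, this inequality holds for all $y$ near $x$.
\item For all $i$ and $k$ there are a finite set $G$ of affine maps and a scalar $\mu$ with the following property. If $x,y\in U_i$ and $\rho_k(x,y)<\infty$, then $\|y-g(x)\|\le\mu\rho_k(x,y)$ for some $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Partition a chart into $m$ sets on each of which $\varphi$ is affine and $\mu$-Lipschitz. If $C$ is a definably connected subset of the chart, then $\varphi(C)$ is an interval covered by $m$ sets of diameter at most $\mu\diam C$. Its length is therefore at most $m\mu\diam C$. Now sum along a chain.

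(2) Let $Q$ be an open cube of side $\|x-y\|+\ve$ containing $x$ and $y$. Then $(P\cap Q)\cup\{x\}$ is definably connected. For the last assertion, partition $U_i$ into polyhedra. If $y$ is close enough to $x$, the polyhedron containing $y$ has $x$ in its closure.

(3) Within a chart, a step of a chain moves a point by at most its cost. Each change of chart applies one of finitely many affine maps, all of which are Lipschitz. Let $G$ consist of the compositions of at most $k+1$ of these maps that lead from the ambient space of $U_i$ back to itself. For every $r>\rho_k(x,y)$, some $g\in G$ satisfies $\|y-g(x)\|\le\mu r$. Since $G$ is finite, one $g$ works for all such $r$.
\end{proof}

\begin{lemma}\label{topology}
If $X$ is regular, then for each $k$ and $x$ the sets $\{y:\rho_k(x,y)<\ve\}$, $\ve>0$, form a neighbourhood basis at $x$.
\end{lemma}

\begin{proof}
They are neighbourhoods by Lemma \ref{chains}(2). Let $x\in U_i$, and let $W\sub U_i$ be a neighbourhood of $x$ that is closed in $X$. Choose $\eta>0$ such that $W$ contains the $\eta$-ball of $U_i$ around $x$. Put $\varphi(y)=\min\{\eta,\|y-x\|\}$ on $U_i$, and $\varphi=\eta$ elsewhere. This function is continuous on $U_i$ and constant on $X\setminus W$, hence continuous. By Lemma \ref{chains}(1), $\varphi(y)\lesssim\rho_k(x,y)$. So small $\rho_k$-balls lie in small balls of $U_i$.
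\end{proof}

\begin{lemma}\label{necessary}
If $X$ is affine, then it is regular, and there is $N$ such that $\rho_N\lesssim\rho_k$ for all $k$.
\end{lemma}

\begin{proof}
Regularity is clear. Let $f:X\to R^m$ be a definable embedding. Since $f^{-1}$ is piecewise affine, we can partition $X$ into sets $P_1,\dots,P_s$, each a polyhedron in some chart, on which $\|u-v\|\lesssim\|f(u)-f(v)\|$.

Suppose that $\rho_k(x,y)<r$. Taking the union of the connected sets in a chain gives a definably connected set $C\ni x,y$, all of whose points $u$ satisfy $\rho_k(x,u)<r$. By Lemma \ref{chains}(1), $\diam f(C)\lesssim r$. By Lemma \ref{chains}(2), any two points of one set $C\cap P_a$ are then at $\rho_1$-distance $\lesssim r$.

Call two of the sets $C\cap P_a$ adjacent if one meets the closure of the other. By Lemma \ref{chains}(2), adjacent sets contain points at $\rho_1$-distance less than $r$. Since $C$ is definably connected, a sequence of at most $s$ successively adjacent sets leads from $x$ to $y$. Hence $\rho_{2s}(x,y)\lesssim r$.
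\end{proof}

\section{Asymptotic rays}\label{sec-rays}

Fix a semi-linear metric space $X$. We first pass to its cone. Its points are $(a,(tx,t))$, with $(a,x)\in X$ and $t>0$. Distances at level $t$ are those of $X$ multiplied by $t$, and different levels are at distance $\infty$. The original space is the level $t=1$. The sets $G_{ab}$ of the cone are obtained by homogenizing the original inequalities, so there are again finitely many of them.

In this section, $X\sub I\times\RR^n$ denotes the cone. We write $X_a=\{x:(a,x)\in X\}$ and $d_{ab}(x,y)=d((a,x),(b,y))$, and we set $d_{ab}(x,y)=\infty$ if either point is not in $X$. There are finitely many distinct functions $d_{ab}$, and each is homogeneous and piecewise linear. We can therefore fix a finite set $\mathcal L$ of linear forms on $\RR^n\times\RR^n$ such that
\begin{equation}\label{linear}
\text{on each face of $\mathcal L$, each $d_{ab}$ equals $\infty$ or a member of $\mathcal L$.}
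\end{equation}

\begin{defn}
A \emph{ray} is a triple $(a,v,x)$ such that $x+Tv\in X_a$ for all large $T$. Two rays are \emph{asymptotic}, written $(a,v,x)\sim(a',v',x')$, if $d_{aa'}(x+Tv,x'+Tv')$ stays bounded as $T\to\infty$.
\end{defn}

By the triangle inequality, $\sim$ is an equivalence relation.

\begin{example}
In a normed space, rays are asymptotic when their directions $v$ agree. Now regard $\RR\times(0,\infty)$ as a star without its centre, whose rays are the vertical half-lines. Two upward vertical rays are asymptotic when their directions agree and their base points $x$ have exactly the same first coordinate. The next lemma says that these two kinds of condition suffice in general.
\end{example}

By a \emph{fan} we mean a complete simplicial fan in $\RR^n$, and we take its cones to be relatively open. Suppose that every $X_a$ is a union of cones of a fan $\Sigma$. Call $(a,\tau,\sigma)$ \emph{admissible} if $\tau,\sigma\in\Sigma$, $\sigma\sub X_a$ and $\tau\sub cl(\sigma)$. In that case $(a,v,x)$ is a ray for all $v\in\tau$ and $x\in\sigma$.

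\begin{lemma}\label{rays}
There are a fan $\Sigma$ as above, a finite set $\mathcal M$ of linear maps $\RR^n\to\RR^{2n}$, and a set $J$ with the following property. One can assign to each admissible triple $(a,\tau,\sigma)$ a map $M\in\mathcal M$ and a function $e:\sigma\to J$ so that, for any two admissible triples and all $(v,x)\in\tau\times\sigma$ and $(v',x')\in\tau'\times\sigma'$,
$$(a,v,x)\sim(a',v',x')\iff e(x)=e'(x')\ \text{ and }\ Mv=M'v'.$$
\end{lemma}

\begin{proof}
Put $z=(x,x')$ and $w=(v,v')$. For large $T$, the sign of $\ell(z+Tw)$ is that of $\ell(w)$ if this is non-zero, and that of $\ell(z)$ otherwise. So the signs of the numbers $\ell(w)$ and $\ell(z)$, for $\ell\in\mathcal L$, determine the face in which $z+Tw$ eventually lies. If $d_{aa'}$ equals $\ell$ on that face, then the rays are asymptotic exactly when $\ell(w)=0$. It follows that the relations
$$\mathcal R_{aa'}=\{(v,x,v',x'):(a,v,x)\sim(a',v',x')\}$$
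are semi-linear and finite in number. It also follows that, for all $\alpha,\beta>0$,
\begin{equation}\label{scaling}
(a,v,x)\sim(a',v',x')\iff(a,\alpha v,\beta x)\sim(a',\alpha v',\beta x').
\end{equation}

We next select a representative of each class. Let $D_{aa'}$ be the projection of $\mathcal R_{aa'}$ to the coordinates $(v,x)$. Let $f_{aa'}:D_{aa'}\to\RR^{2n}$ select a point of each fibre, as in Fact \ref{choice}. There are finitely many distinct functions $f_{aa'}$, all semi-linear. For a ray $\xi=(a,v,x)$, let
$$N(\xi)=\{a'\in I:(v,x)\in D_{aa'}\}$$
be the set of labels occurring in its class. Choose once and for all an element $b(N)$ of each non-empty set $N\sub I$, and put $f(\xi)=f_{a,b(N(\xi))}(v,x)$. The ray with label $b(N(\xi))$ and coordinates $f(\xi)$ is asymptotic to $\xi$, and it depends only on the class of $\xi$. Hence
\begin{equation}\label{code}
\xi\sim\xi'\iff N(\xi)=N(\xi')\ \text{ and }\ f(\xi)=f(\xi').
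\end{equation}

Take a finite set of affine forms $\ell_1(v)+\ell_2(x)+\gamma$ such that each $D_{aa'}$ is a union of their faces and $f_{aa'}$ is affine on each of those faces. Choose a fan $\Sigma$ such that each $X_a$ is a union of cones, and all the linear forms $\ell_1$ and $\ell_2$ have constant sign on every cone.

Let $(v,x)\in\tau\times\sigma$. If $\beta$ and $\alpha/\beta$ are large, the sign of $\alpha\ell_1(v)+\beta\ell_2(x)+\gamma$ is the first non-zero sign among those of $\ell_1(v)$, $\ell_2(x)$ and $\gamma$, or zero if there is none. So $(\alpha v,\beta x)$ lies in a face that depends only on $\tau$ and $\sigma$. Consequently, for an admissible triple and such $\alpha,\beta$,
$$N(a,\alpha v,\beta x)=N_0,\qquad f(a,\alpha v,\beta x)=\alpha Mv+\beta Px+c.$$
Here the set $N_0$, the linear maps $M$ and $P$, and the vector $c$ depend only on $(a,\tau,\sigma)$, and $M$ comes from a finite set. Define $e(x)=(N_0,c,Px)$.

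Given two rays as in the statement, these formulas hold for both of them on a non-empty open set of pairs $(\alpha,\beta)$. By \eqref{scaling} and \eqref{code}, the rays are asymptotic if and only if $N_0=N_0'$ and
$$\alpha Mv+\beta Px+c=\alpha M'v'+\beta P'x'+c'$$
on that open set. Comparing coefficients proves the lemma.
\end{proof}

We now turn this information at infinity into estimates at finite distance. Fix a generator of each one-dimensional cone of $\Sigma$. Let $p=(a,x)\in X$, and let $\sigma$ be the cone containing $x$. Write
$$x=t_1u_1+\dots+t_mu_m,\qquad t_1\ge\dots\ge t_m>0,$$
where the $u_i$ are the generators of $\sigma$ and ties are broken by a fixed rule. Put $t_j(p)=t_j$ for $j\le m$, and $t_j(p)=0$ for $m<j\le n+1$. By \eqref{linear},
\begin{equation}\label{top}
d(p,q)\lesssim t_1(p)+t_1(q)\qquad\text{whenever }d(p,q)<\infty.
\end{equation}

For $1\le j\le m$, let $\tau_j(p)$ be the open cone generated by $u_1,\dots,u_j$. Let $(M,e)$ be the data attached by Lemma \ref{rays} to $(a,\tau_j(p),\sigma)$, and define
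$$E_j(p)=e(x)\in J,\qquad A_j(p)=Mx\in\RR^{2n}.$$
For $j>m$, define $E_j(p)$ and $A_j(p)$ arbitrarily.

\begin{lemma}\label{local}
There is $C\ge1$ with the following property. Let $1\le j\le n$, $r\ge0$ and $p,q\in X$, and suppose that
$$t_{j+1}(p),\,t_{j+1}(q)\le r\qquad\text{and}\qquad t_j(p),\,t_j(q)>Cr.$$
\begin{enumerate}
\item If $d(p,q)\le r$, then $E_j(p)=E_j(q)$ and $\|A_j(p)-A_j(q)\|\le Cr$.
\item If $E_j(p)=E_j(q)$ and $\|A_j(p)-A_j(q)\|\le r$, then $d(p,q)\le Cr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite set of linear forms in $(x,y)\in\RR^n\times\RR^n$ consisting of:
\begin{itemize}
\item the members of $\mathcal L$;
\item for each cone of $\Sigma$, equations for its linear span and linear extensions of its barycentric coordinates, applied to $x$ and to $y$;
\item the coordinates of $Mx-M'y$, for all $M,M'\in\mathcal M$.
\end{itemize}
Let $p=(a,x)$, $q=(a',y)$ and $z=(x,y)$. Lemma \ref{snap} gives $w=(v,v')$ with $\|z-w\|\lesssim r$.

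The point $v$ lies in the closure of the cone containing $x$. Its barycentric coordinates at $u_i$ vanish for $i>j$, because those of $x$ are at most $r$. For $i\le j$ they differ from those of $x$ by $\lesssim r$, so they are positive if $C$ is large. Hence $v\in\tau_j(p)$, and likewise $v'\in\tau_j(q)$. Thus Lemma \ref{rays} applies to the rays $\xi=(a,v,x)$ and $\xi'=(a',v',y)$. Write $A_j(p)=Mx$ and $A_j(q)=M'y$.

The points $z+Tw$, for $T\ge0$, all lie in one face of $\mathcal L$. So either $d_{aa'}(z+Tw)=\infty$ for all $T\ge0$, or there is $\ell\in\mathcal L$ with
\begin{equation}\label{along}
d_{aa'}(z+Tw)=\ell(z)+T\ell(w)\qquad\text{for all }T\ge0.
\end{equation}

Assume the hypothesis of (1). Then \eqref{along} holds and $|\ell(z)|\le r$, so $\ell(w)=0$. Hence $\xi\sim\xi'$. By Lemma \ref{rays}, $E_j(p)=E_j(q)$ and $Mv=M'v'$. Therefore $\|Mx-M'y\|\lesssim\|z-w\|\lesssim r$.

Assume the hypothesis of (2). The coordinates of $Mx-M'y$ are members of $\mathcal F$ with absolute value at most $r$, so $Mv=M'v'$. By Lemma \ref{rays}, $\xi\sim\xi'$. Hence \eqref{along} holds with $\ell(w)=0$, and $d(p,q)=\ell(z-w)\lesssim r$.
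\end{proof}

\section{The proofs of Propositions 1 and 2}\label{sec-proofs}

We first assemble the local models of Lemma \ref{local}.

\begin{prop}\label{main1}
Every semi-linear metric space $X$ admits a bi-Lipschitz embedding into a finite product of stars.
\end{prop}

\begin{proof}
Regard $X$ as the level $1$ of its cone, and use the notation of Section \ref{sec-rays}. The functions $t_j$ need not be Lipschitz for $d$, so we introduce
$$h_j(p)=\inf_{q\in X}\big(t_j(q)+d(p,q)\big),\qquad s_j(p,p')=h_j(p)+h_j(p').$$
Each $h_j$ is $1$-Lipschitz, $0\le h_j\le t_j$, and $h_{n+1}=0$. By \eqref{top} and the triangle inequality,
\begin{equation}\label{first}
d(p,p')\lesssim s_1(p,p').
\end{equation}

Fix $1\le j\le n$, and map $X$ to the model space $H=J\times\RR^{2n}\times[0,\infty)$ by
$$\Phi_j(q)=(E_j(q),A_j(q),h_j(q)).$$
For $q,q'\in X$, abbreviate $d=d(q,q')$, $s=s_j(q,q')$, $\delta=\delta(\Phi_j(q),\Phi_j(q'))$ and $\theta=t_{j+1}(q)+t_{j+1}(q')$. We claim that
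\begin{equation}\label{two}
\delta\lesssim d+\theta\qquad\text{and}\qquad\min\{d,s\}\lesssim\delta+\theta.
\end{equation}
Note that $|h_j(q)-h_j(q')|\le\min\{d,\delta\}$.

For the first inequality, put $r=d+\theta$. If $h_j(q)$ or $h_j(q')$ is at most $Cr$, then $\delta\le s\le(2C+1)r$. Otherwise $t_j(q),t_j(q')>Cr$, and Lemma \ref{local}(1) gives $\delta\le Cr$.

For the second, put $r=\delta+\theta$. If $h_j(q)$ or $h_j(q')$ is at most $Cr$, then $s\le(2C+1)r$. Otherwise $t_j(q),t_j(q')>Cr$ and $\delta<s$. The latter forces $E_j(q)=E_j(q')$ and $\|A_j(q)-A_j(q')\|\le\delta\le r$. Lemma \ref{local}(2) then gives $d\le Cr$. This proves \eqref{two}.

Compose $\Phi_j$ with the embedding of Lemma \ref{model}. By the first inequality in \eqref{two}, Lemma \ref{smooth} applies to the composition, with $t=t_{j+1}$. We obtain a Lipschitz map $\Psi_j$ from $X$ into a finite product of stars, which differs from the composition at $q$ by $\lesssim t_{j+1}(q)$. The second inequality in \eqref{two} now gives
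$$\min\{d(q,q'),s_j(q,q')\}\lesssim|\Psi_j(q)-\Psi_j(q')|+t_{j+1}(q)+t_{j+1}(q').$$
Let $p,p'\in X$. Since $h_j$ and $\Psi_j$ are Lipschitz, we can replace $q,q'$ by $p,p'$ in $d$, $s_j$ and $\Psi_j$, at the cost of adding $d(p,q)+d(p',q')$ on the right. Taking the infimum over $q$ and $q'$ yields
\begin{equation}\label{step}
\min\{d(p,p'),s_j(p,p')\}\lesssim|\Psi_j(p)-\Psi_j(p')|+s_{j+1}(p,p').
\end{equation}

Let $\Psi=(\Psi_1,\dots,\Psi_n)$, which is Lipschitz. For fixed $p,p'$, put $D=|\Psi(p)-\Psi(p')|$ and $m_j=\min\{d(p,p'),s_j(p,p')\}$. By \eqref{step} and the bound $m_j\le d(p,p')$, we have $m_j\lesssim D+m_{j+1}$. Since $m_{n+1}=0$, it follows that $m_1\lesssim D$. By \eqref{first}, $d(p,p')\lesssim m_1\lesssim D$.
\end{proof}

We turn to Proposition 2. For the rest of this section, $X$ is a definable space over $R$ such that $\rho=\rho_N$ is finite and $\rho_N\le\lam\rho_{N+1}$. Shortening the first $N+1$ steps of a chain repeatedly, we get $\rho_N\le\lam^j\rho_{N+j}$ for all $j$. With $\kappa=\lam^{2N}$, this gives
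\begin{equation}\label{quasi}
\rho(x,x')\le\kappa\big(\rho(x,y)+\rho(y,z)+\rho(z,x')\big).
\end{equation}
The essential point is that $\rho$ is piecewise comparable to a norm.

\begin{lemma}\label{pieces}
There is a finite partition of $X$ into sets $P$, each a polyhedron in some chart, such that $\rho(x,y)\le\|x-y\|\lesssim\rho(x,y)$ for all $x,y\in P$.
\end{lemma}

\begin{proof}
The first inequality holds on any polyhedron, by Lemma \ref{chains}(2). For the second, fix a chart $U_i$, and let $G$ be given by Lemma \ref{chains}(3) for $k=N$. Pass to an $|R|^+$-saturated and strongly $|R|^+$-homogeneous elementary extension $R^*$, in which Lemma \ref{chains}(3) and \eqref{quasi} still hold.

For $r,s\ge0$ in $R^*$, write $r\ll s$ if $\mu r<s$ for all $\mu\in\Lambda$. For $s>0$, let $[s]$ be the class of those $r>0$ for which neither $r\ll s$ nor $s\ll r$. These classes are linearly ordered.

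We claim that, if $x,y\in U_i(R^*)$ have the same type over $R$, then $\|x-y\|\le\mu\rho(x,y)$ for some $\mu\in\Lambda$. Suppose not, so that $\rho(x,y)\ll s:=\|x-y\|$. Choose an automorphism $\alpha$ of $R^*$ over $R$ with $\alpha(x)=y$. Consider
$$D(x)=\big\{[\,\|u-u'\|\,]:u,u'\in U_i(R^*),\ \rho(x,u)+\rho(x,u')\ll\|u-u'\|\big\}.$$
By Lemma \ref{chains}(3), each element of $D(x)$ equals $[\,\|g(x)-g'(x)\|\,]$ for some $g,g'\in G$. So $D(x)$ is finite. It contains $[s]$, as we see by taking $u=x$ and $u'=y$. By \eqref{quasi}, $D(x)$ and $D(y)$ have the same elements $\ge[s]$. Now $\alpha$ is an order isomorphism from $D(x)$ onto $D(y)$. Counting from the top, we conclude that $\alpha$ fixes $[s]$.

Put $x_l=\alpha^l(x)$, for $l\ge0$. Then $\rho(x_l,x_{l+1})\ll s$ for all $l$, so $\rho(x,x_l)\ll s$ by \eqref{quasi}. By Lemma \ref{chains}(3), each $x_l$ is at distance $\ll s$ from one of the finitely many points $g(x)$. Hence $\|x_l-x_{l'}\|\ll s$ for some $l<l'$. On the other hand, some coordinate of $x_1-x_0$ equals $\pm s$. The same coordinate of $x_{k+1}-x_k$ equals $\pm\alpha^k(s)$, with the same sign for every $k$. So $\|x_l-x_{l'}\|\ge\alpha^l(s)$, and $\alpha^l(s)\in[s]$. This contradiction proves the claim.

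By saturation, every complete type over $R$ in $U_i$ contains a definable set on which $\|x-y\|\le\mu\rho(x,y)$ for a single $\mu$. By compactness, finitely many such sets cover $U_i$. Do this for every chart, make the sets disjoint, and partition them into polyhedra.
\end{proof}

To combine the pieces, we use a form of McShane's extension formula \cite{mcshane} that tolerates the constant in \eqref{quasi}. The last step follows the union argument of Lang and Plaut \cite{lp}; compare also the normal embedding theorem of \cite{bm}.

\begin{prop}\label{main2}
There is a definable map $F:X\to R^m$ such that
$$\rho(x,y)\lesssim\|F(x)-F(y)\|\lesssim\rho(x,y).$$
\end{prop}

\begin{proof}
Let $P_1,\dots,P_s$ be the pieces from Lemma \ref{pieces}. Call a definable function $f$ \emph{Lipschitz} if $|f(x)-f(y)|\le\mu\rho(x,y)$ on its domain, for some $0<\mu\in\Lambda$.

Let $f$ be such a function on a non-empty union $Y$ of pieces, and let $P$ be another piece. For $x\in P$, define
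\begin{equation}\label{extension}
\tilde f(x)=\inf\big\{f(a)+\mu\kappa\big(\rho(a,z)+\|z-x\|\big):a\in Y,\ z\in P\big\}.
\end{equation}
For $b\in Y$, the inequality \eqref{quasi} and the bound $\rho(z,x)\le\|z-x\|$ give
$$f(b)\le f(a)+\mu\kappa\big(\rho(a,z)+\|z-x\|+\rho(x,b)\big).$$
Hence $\tilde f(x)\ge f(b)-\mu\kappa\rho(x,b)$. Taking $a=b$ and $z=x$ in \eqref{extension} gives $\tilde f(x)\le f(b)+\mu\kappa\rho(x,b)$. Also, for $x,x'\in P$,
$$|\tilde f(x)-\tilde f(x')|\le\mu\kappa\|x-x'\|\lesssim\rho(x,x').$$
So $\tilde f$ extends $f$ to a Lipschitz function on $Y\cup P$. Adding one piece at a time, we can extend $f$ to all of $X$.

For each $i$, the chart coordinates are Lipschitz on $P_i$. Extend them to a Lipschitz map $f_i$ on $X$. For $i\ne j$, extend the zero function on $P_i$ to $P_j$ by \eqref{extension} with $\mu=1$, and then to a Lipschitz function $g_{ij}$ on $X$. By \eqref{quasi}, $g_{ij}(y)\ge\inf_{a\in P_i}\rho(a,y)$ for $y\in P_j$. Let $F$ be the tuple of all the $f_i$ and $g_{ij}$. It is Lipschitz.

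If $x,y\in P_i$, then $\rho(x,y)\le\|f_i(x)-f_i(y)\|$. If $x\in P_i$ and $y\in P_j$ with $i\ne j$, then for every $a\in P_i$,
$$\rho(x,y)\lesssim\|f_i(x)-f_i(a)\|+\rho(a,y)\lesssim\|f_i(x)-f_i(y)\|+\rho(a,y).$$
Take the infimum over $a$. Since $g_{ij}(x)=0$, we obtain $\rho(x,y)\lesssim\|F(x)-F(y)\|$.
\end{proof}

\section{Appendix}

The following lemma completes Theorem A. Its proof is a colouring argument of the kind used by Assouad and by Seo \cite{seo}.

\begin{lemma}\label{doubling}
A subset $X$ of a finite product of stars admits a bi-Lipschitz embedding into a Euclidean space if and only if it is doubling.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that $X$ is doubling. Fix a factor, and let $s:X\to[0,\infty)$ be the distance from the centre in that factor. It suffices to find finitely many $1$-Lipschitz functions on $X$ such that, whenever $d(x,y)$ is attained in this factor, one of them differs at $x$ and $y$ by at least $d(x,y)/15$.

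Let $Z$ be a maximal subset of $\{s>0\}$ in which distinct points satisfy $d(z,z')\ge(s(z)+s(z'))/20$. Since $s$ is $1$-Lipschitz, every $x$ with $s(x)>0$ is within $s(x)/9$ of a point of $Z$. Call distinct $z,z'\in Z$ adjacent if $d(z,z')\le10\min\{s(z),s(z')\}$. The neighbours of $z$ lie within $10s(z)$ of it. They satisfy $s(z')\ge s(z)/11$, so they are $s(z)/110$-separated. By the doubling property, their number is bounded. Hence $Z$ is a union of finitely many non-empty sets $Z_c$ without adjacent pairs. We use the functions $s$ and $\dist(\cdot,Z_c)$.

Let $d(x,y)$ be attained in our factor, with $s(x)\ge s(y)$. If the two points project to the same ray, or if $s(y)\le s(x)/2$, then $s(x)-s(y)\ge d(x,y)/3$. Otherwise, $\frac32s(x)\le d(x,y)\le2s(x)$. Choose $c$ and $z\in Z_c$ with $d(x,z)\le s(x)/9$. A point $z'\in Z_c$ with $d(y,z')\le s(x)/4$ would be distinct from $z$. It would also satisfy $s(z),s(z')\ge s(x)/4$ and $d(z,z')\le\frac52s(x)$, so it would be adjacent to $z$. Thus there is no such point, and
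$$\dist(y,Z_c)-\dist(x,Z_c)\ge\big(\tfrac14-\tfrac19\big)s(x)\ge d(x,y)/15.\qedhere$$
\end{proof}

\begin{proof}[Proof of the Corollary]
A non-zero element of $L$ cannot lie in $\frac1qB$ for every $q$, since then all its multiples would lie in the finite set $L\cap B$. So, after dividing $B$ by an integer, we may assume that $L\cap8B=\{0\}$. This changes neither $U$ nor the $V_i$.

Choose finitely many $u\in U$ such that the images of the sets $u+B$ cover $U/L$, and use the sets $u+2B$ as charts. The transition maps are locally translations by elements of a finite subset of $L$. The image of a small closed box is closed, so $U/L$ is regular.

For $w\in U/L$, let $\nu_k(w)$ be the least norm of a representative of $w$ in $kB$, or $\infty$ if there is none. Each step of a chain is represented by a vector in $4B$ whose norm is at most the cost of the step. Conversely, a vector in $kB$ can be traversed in $k$ equal steps, each inside one chart. By Lemma \ref{chains}(2), we get
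$$\nu_{4k}(y-x)\le\rho_k(x,y)\le\nu_k(y-x).$$
By Theorem B and Lemma \ref{necessary}, $U/L$ is therefore affine if and only if
\begin{equation}\label{nu}
\text{there is $N$ such that, for each $k$, $\nu_N\lesssim\nu_k$,}
\end{equation}
where the scalar may depend on $k$.

Assume \eqref{nu}, and let $v\in V_i$. There is $v'\in NB$ with $v-v'\in L$ and $\|v'\|\lesssim\|v\|$. Then $v'\in V_i$, so $v\in(L\cap V_i)+NB$.

Conversely, suppose that $V_i\sub(L\cap V_i)+k_0B$ for all $i$. Fix $k$. Since $L\cap(k+k_0)B$ is finite, there is $\mu$ such that $\|\ell\|\le\mu a_i$ for all $i$ and all $\ell\in L\cap V_i\cap(k+k_0)B$.

Let $v\in kB$. If $\|v\|<a_j$ for all $j$, then $v\in B$ and there is nothing to prove. Otherwise, let $a_i$ be the largest $a_j$ with $a_j\le\|v\|$. Write $v=v'+v''$, where $v'$ retains exactly those coordinates $j$ with $a_j\le\|v\|$. Then $v'\in V_i\cap kB$ and $v''\in B$. Choose $\ell\in L\cap V_i$ with $v'-\ell\in k_0B$. Then $\ell\in(k+k_0)B$, and
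$$v-\ell\in(k_0+1)B,\qquad\|v-\ell\|\le\|v\|+\mu a_i\le(1+\mu)\|v\|.$$
So \eqref{nu} holds with $N=k_0+1$.
\end{proof}

\end{document}
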